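\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\Gamma}
\newcommand{\ra}{\rightarrow}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Invariance and computability of stackable structures]
{Quasi-isometry invariance and computability of stackable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
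We show that a group is algorithmically stackable if and only if it has solvable word problem and is stackable with respect to normal forms of recursively bounded length. Both stackability and algorithmic stackability are quasi-isometry invariants, and every group quasi-isometric to an almost convex space is algorithmically stackable. We also construct a stackable group with solvable word problem that is not algorithmically stackable, and a tame combable group that is not stackable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many solutions of the word problem push a path in a Cayley graph, one short loop at a time, into a tree of normal forms. Brittenham and Hermiller~\cite{BH} isolated this mechanism under the name stackability. In this paper we show that its existence depends only on the large scale geometry of the group, and we determine when it can be carried out by an algorithm.

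Let $G$ be a group with a finite symmetric generating set $A$ and Cayley graph $\ga=\ga(G,A)$, and let $T$ be a maximal tree in $\ga$. A {\em bounded flow function} for $T$ assigns to each directed edge $e$ a path $\Phi(e)$ of uniformly bounded length with the same endpoints, subject to two conditions. Edges of $T$ are fixed; and there is no infinite sequence $e_0,e_1,\dots$ of edges outside $T$ with each $e_{i+1}$ on $\Phi(e_i)$. If such $T$ and $\Phi$ exist, then $G$ is {\em stackable} over $A$, with {\em normal forms} the labels of the geodesics in $T$ from the identity $\ep$. If the label of $\Phi(e)$ can be computed from the label of $e$ and any word for its initial vertex, then $G$ is {\em algorithmically stackable} over $A$. When no generating set is named, these terms mean that some $A$ will do.

Algorithmically stackable groups have solvable word problem, and they include the groups with finite complete rewriting systems~\cite[Theorems~3.3 and~4.1]{BH}. Our starting point is \cite[Theorem~4.3]{BH}, which says that three properties of a pair $(G,A)$ coincide: Cannon's almost convexity~\cite{cannon}, geodesic stackability, and geodesic algorithmic stackability over the shortlex normal forms. Here ``geodesic'' requires both that the normal forms be geodesics and that the flow move edges outside $T$ strictly closer to $\ep$. These properties depend on the generating set~\cite{thiel}.

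We replace the geodesic hypothesis by a necessary and sufficient one. Call a set of normal forms {\em recursively bounded} if the length of the normal form of $g$ is at most a recursive function of $d(\ep,g)$. The proof passes through the following notion, which involves neither a tree nor an ordering.

\begin{definition}\label{def:lasso}
A {\em lasso} in $\ga$ is a loop $prp^{-1}$, where the {\em tail} $p$ is an edge path from $\ep$ to a vertex called the {\em site}, and the {\em head} $r$ is a closed edge path at the site. A {\em lasso system} is a family of lassos that generates the group $\pi_1(\ga,\ep)$, such that for some constant $k$ all heads have length at most $k$ and each vertex is the site of at most $k$ members. It is {\em recursively bounded} if the lengths of the tails ending at $g$ are at most a recursive function of $d(\ep,g)$.
\end{definition}

\noindent{\bf Theorem~\ref{thm:main}.} {\em
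Let $A$ be any finite symmetric generating set of $G$. Then $G$ is stackable if and only if $\ga(G,A)$ has a lasso system. Moreover, the following are equivalent:
\begin{enumerate}
\item $G$ is algorithmically stackable.
\item $G$ has solvable word problem and is stackable with recursively bounded normal forms.
\item $G$ has solvable word problem and $\ga(G,A)$ has a recursively bounded lasso system.
\end{enumerate}}

\smallskip

In (2) neither the tree nor the flow is assumed to be computable, and the flow may move edges arbitrarily far from $\ep$. Unlike \cite[Theorem~4.3]{BH}, our construction may change the normal forms and enlarge the generating set. It works over all sufficiently large generating sets; we do not know whether a stackable group is stackable over every generating set.

\smallskip

\noindent{\bf Corollary~\ref{cor:qi}.} {\em
Stackability and algorithmic stackability are quasi-isometry invariants of finitely generated groups.}

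\smallskip

In particular both properties pass to subgroups of finite index, and any group quasi-isometric to a group with a finite complete rewriting system is algorithmically stackable. Almost convexity, too, is needed only up to quasi-isometry, and the almost convex space need not be a graph.

\smallskip

\noindent{\bf Theorem~\ref{thm:ac}.} {\em
A finitely generated group that is quasi-isometric to an almost convex geodesic space is algorithmically stackable. In particular, so is every CAT(0) group.}

\smallskip

Earlier work has mostly built flow functions on explicit normal forms. Stackability and algorithmic stackability are preserved by graph products, extensions and finite index supergroups~\cite{BHJ}. The stronger property of autostackability~\cite{BHH} holds for closed 3-manifold groups~\cite{BHS} and for groups with the falsification by fellow traveler property~\cite{declerk}. Closest to this paper is the work of Hermiller and Mart\'inez-P\'erez~\cite{HMP}. They characterize stackability over a fixed set of normal forms by means of van Kampen diagrams, prove closure under HNN extensions over finitely generated subgroups, and obtain a stackable group with unsolvable word problem. One might hope that the word problem is the only obstruction to making a stackable group algorithmically stackable, so that the length bound in Theorem~\ref{thm:main}(2) could be dropped. This is false.

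\smallskip

\noindent{\bf Theorem~\ref{thm:notalg}.} {\em
There is a stackable group with solvable word problem that is not algorithmically stackable.}

\smallskip

Every stackable group is tame combable~\cite{BHtame}, in the sense of Mihalik and Tschantz~\cite{MT}. Tame combability is therefore the natural candidate for the weakest hypothesis that could replace almost convexity. It does not suffice, even together with a solution of the word problem.

\smallskip

\noindent{\bf Theorem~\ref{thm:tame}.} {\em
There is a tame combable group, with solvable word problem and a finite 2-dimensional classifying space, that is not stackable.}

\smallskip

Both examples are built from Bestvina--Brady groups~\cite{BB}, and both proofs examine a Cayley complex with finitely many 2-cells removed. For Theorem~\ref{thm:tame} we remove $2n$ cells so that the fundamental group needs at least $n^2/2$ generators, whereas a lasso system would give a linear bound. For Theorem~\ref{thm:notalg} we remove two cells so that every generating set contains a very long loop.

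\section{Notation}\label{sec:notation}

Generating sets are finite symmetric subsets of $G\setminus\{\ep\}$, so that Cayley graphs are simplicial. We write $d$ for the path metric, $B(n)$ for the subgraph spanned by the vertices within distance $n$ of $\ep$, and $p^{-1}$ for the reverse of a path $p$. The fundamental group of a connected subgraph containing $\ep$ is regarded as a subgroup of $\pi_1(\ga)=\pi_1(\ga,\ep)$.

Let $U$ be a spanning subgraph of a graph. Put $U_0=U$, and obtain $U_{i+1}$ from $U_i$ by adding every edge whose endpoints are joined in $U_i$ by a path of length at most $k$. The union of the $U_i$ is the {\em $k$-closure} $\cl_k(U)$.

\begin{lemma}\label{lem:closure}
A maximal tree $T$ in $\ga$ has a bounded flow function if and only if $\cl_k(T)=\ga$ for some $k$. In that case, if the word problem is solvable and the edge set of $T$ is decidable, then $G$ is algorithmically stackable over $A$.
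\end{lemma}

\begin{proof}
A flow function with bound $k$ gives $\cl_k(T)=\ga$ by Noetherian induction. Conversely, list the pairs $(e,p)$ in which $e$ is an edge outside $T$ and $p$ is a path of length at most $k$ with the same endpoints, so that each pair occurs infinitely often. On reaching $(e,p)$, set $\Phi(e)=p$ and $\Phi(e^{-1})=p^{-1}$, provided that $\Phi$ is not yet defined on $e$ but is defined on all edges of $p$ outside $T$. Every edge of $\cl_k(T)\setminus T$ is eventually treated, and the order of treatment rules out infinite sequences. Under the additional hypotheses this procedure is effective.
\end{proof}

\section{Procedures for constructing lasso systems and flow functions}\label{sec:proc}

We first pass from flow functions to lasso systems, and then transport lasso systems along quasi-isometries.

\begin{lemma}\label{lem:tolasso}
Let $T\subseteq U\subseteq\ga$, with $T$ a maximal tree. Then $\pi_1(\cl_k(U))$ is generated by $\pi_1(U)$ and one lasso for each edge $e$ of $\cl_k(U)\setminus U$. This lasso has its site at an endpoint of $e$, a head of length at most $k+1$, and a tail that is a geodesic in $T$.

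In particular, if $G$ is stackable over $A$, then $\ga$ has a lasso system, which is recursively bounded if the normal forms are.
\end{lemma}

\begin{proof}
Let $t_g$ be the geodesic in $T$ from $\ep$ to $g$. If $e$ is an edge of $U_{i+1}\setminus U_i$ from $g$ to $g'$, choose a path $p$ in $U_i$ of length at most $k$ from $g$ to $g'$. Then
\[
t_g\,e\,t_{g'}^{-1}\simeq (t_g\,ep^{-1}\,t_g^{-1})(t_g\,p\,t_{g'}^{-1}).
\]
The first factor is the required lasso and the second lies in $\pi_1(U_i)$. Now induct on $i$. For the last statement take $U=T$.
\end{proof}

\begin{lemma}\label{lem:qi}
Let $\ga$ and $\ga'$ be quasi-isometric Cayley graphs. If $\ga$ has a lasso system, or a recursively bounded lasso system, then so does $\ga'$.
\end{lemma}

\begin{proof}
Choose quasi-inverse quasi-isometries $\phi:\ga\ra\ga'$ and $\psi:\ga'\ra\ga$ that preserve basepoints and send vertices to vertices and edges to edge paths of bounded length. For each vertex $x$ of $\ga'$ choose geodesics $q_x$ from $\ep$ to $\psi(x)$ and $c_x$ from $\phi\psi(x)$ to $x$, and put $t_x=\phi(q_x)c_x$. The loops $t_xet_y^{-1}$, where $e$ is an edge from $x$ to $y$, generate $\pi_1(\ga')$, and
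\[
t_xet_y^{-1}\simeq
\bigl[\phi(q_x)\,\bigl(c_xec_y^{-1}\phi\psi(e)^{-1}\bigr)\,\phi(q_x)^{-1}\bigr]
\cdot\phi\bigl(q_x\psi(e)q_y^{-1}\bigr).
\]
So $\pi_1(\ga')$ is generated by the bracketed lassos and the images under $\phi$ of the given lassos. All heads have bounded length. Each vertex is a site boundedly often, since $\phi$ and $\psi$ are boundedly many-to-one on vertices. The bracketed lassos have tails of linearly bounded length, and $\phi$ changes a recursive bound on the other tails only by linear functions.
\end{proof}

Call a lasso system {\em computable} if the word problem is solvable and some algorithm outputs the finite list of lassos with any given site. The tails of a lasso system may pass through one vertex infinitely often. The main step in the next proof is to get rid of them, using Stallings folds~\cite{stallings}.

We also use the following case of Kierstead's effective marriage theorem~\cite{kierstead}. Suppose that a locally finite bipartite graph has decidable sides and computable neighbor sets, and that any $n$ vertices on the left have at least $2n$ neighbors in total. Then there is a computable matching of the left side into the right.

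\begin{proposition}\label{prop:fold}
If $\ga(G,A)$ has a lasso system, then there is an $R$ such that $G$ is stackable over every generating set $A'$ containing the nontrivial elements of $B(R)$. If the system is computable, then $G$ is algorithmically stackable over each such $A'$.
\end{proposition}

\begin{proof}
We may assume that $G$ is infinite. Discard the lassos with empty head. For each directed edge $e$ add a lasso with head $ee^{-1}$ and shortlex least tail. Replace every empty tail by a backtrack. Let $k\ge3$ be a constant for the resulting system.

For each lasso take a subdivided segment with a circle attached at one end, and wedge these together at their other ends. This gives a graph $W$ and a map $\pi:W\ra\ga$ that traces out the tails and heads, and is surjective on fundamental groups. Let $Y\subseteq W$ be the union of the circles, which are disjoint, and let $V$ be its vertex set. Then $\pi(Y)=\ga$, and the fibers of $\pi|_V$ have size at most some constant $m$. Let $\Lambda$ be the graph on $V$ in which distinct vertices $y,y'$ are adjacent when $d(\pi y,\pi y')\le1$.

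\smallskip
\noindent{\em Step 1: A maximal tree in $\Lambda$.}
A {\em fold} identifies two distinct directed edges having the same initial vertex and the same image in $\ga$. List the pairs of directed edges of $W$, each infinitely often, and fold each pair in turn if this is possible when it is reached. We obtain quotients $W=W_0\ra W_1\ra\cdots$ whose direct limit immerses in $\ga$. An immersion of connected graphs that is surjective on $\pi_1$ is injective, since attaching trees extends it to a covering of degree one. Hence any two vertices with the same image in $\ga$ are identified at a finite stage.

Let $Y_n$ be the image of $Y$ in $W_n$. Folds are surjective on $\pi_1$, so the circles generate $H_1(W_n)$. Therefore every edge of $W_n$ outside $Y_n$ is separating. Suppose that the fold $W_n\ra W_{n+1}$ identifies edges $e,e'$ from $x$ to $y,y'$. It makes a new identification between elements of $V$ only if $y$ and $y'$ are distinct vertices of $Y_n$, and then there are two cases.

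\noindent{\em Case I: $y$ and $y'$ lie in different components of $Y_n$.}
Choose preimages of $y$ and $y'$ in $V$, and call the edge of $\Lambda$ between them a {\em tie}.

\noindent{\em Case II: $y$ and $y'$ lie in the same component of $Y_n$.}
Then $e$ lies in $Y_n$. Otherwise $e'$ followed by a path in $Y_n$ would join the ends of the separating edge $e$ while avoiding it. Likewise $e'$ lies in $Y_n$.

Components of $Y_n$ merge only in Case I, two at a time. Since $\pi(Y)=\ga$ is connected, any two circles eventually lie in one component. Thus the ties join the circles in the pattern of a tree. Deleting one edge from each circle and adding all the ties gives a maximal tree $T$ of $\Lambda$.

\smallskip
\noindent{\em Step 2: $\cl_k(T)=\Lambda$.}
The closure contains the edges of all the circles. Write $y\approx y'$ if $\pi y=\pi y'$ and $y,y'$ are equal or adjacent in $\cl_k(T)$. This is an equivalence relation on $V$. We show by induction on $n$ that vertices identified in $W_n$ are equivalent. In Case I this follows because the tie lies in $T$. In Case II, lift $e$ and $e'$ to edges $\tilde x\tilde y$ and $\tilde x'\tilde y'$ of $Y$. By induction $\tilde x\approx\tilde x'$, so the path $\tilde y,\tilde x,\tilde x',\tilde y'$ shows that $\tilde y\approx\tilde y'$.

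Hence $\cl_k(T)$ contains all edges within fibers of $\pi$. It also contains an edge over each edge of $\ga$. So the ends of any edge of $\Lambda$ are joined in $\cl_k(T)$ by a path of length at most $3$, as required.

\smallskip
\noindent{\em Step 3: Returning to a Cayley graph.}
Choose greedily, along an enumeration of $V$, a maximal set of {\em centers} at pairwise distance more than $4m$ in $T$. Assign each vertex to the first of its nearest centers. This partitions $T$ into subtrees, called {\em pieces}, of diameter at most $8m$. Each piece contains the ball of radius $2m$ about its center, so it has at least $2m$ vertices. Thus the union of any $n$ pieces has at least $2n$ images in $G$. By Hall's theorem for families of finite sets, there is an injection $\iota$ from the set of pieces to $G$ with $\iota(P)\in\pi(P)$. Put $q(y)=\iota(P)$ for $y\in P$, so that $d(qy,\pi y)\le8m$.

Let $R=16m+1$ and $\ga'=\ga(G,A')$. Then $q$ maps each edge of $\Lambda$ to an edge or vertex of $\ga'$, and $q(T)$ is the tree obtained from $T$ by contracting the pieces. For $g\in q(V)$ choose $y_g$ with $q(y_g)=g$. For every other $g$ choose $y_g$ with $\pi(y_g)=g$, and attach $g$ to $q(T)$ by the edge to $q(y_g)$. The result is a maximal tree $T'$ of $\ga'$.

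Induction on the stages of the closure gives $q(\Lambda)\subseteq\cl_k(T')$. If $g,g'$ are adjacent in $\ga'$, then $d(\pi y_g,\pi y_{g'})$ is bounded, and hence so is the distance from $y_g$ to $y_{g'}$ in $\Lambda$. Therefore $g$ and $g'$ are joined in $\cl_k(T')$ by a path of length at most some constant $k'\ge k$. So $\cl_{k'}(T')=\ga'$, and Lemma~\ref{lem:closure} applies.

\smallskip
\noindent{\em Step 4: Computability.}
If the system is computable, then so are the fibers of $\pi|_V$ and the sequence of folds. To find the ties at a vertex, run the folds until its whole fiber has been identified; no tie at that vertex is made afterwards. So neighbors in $T$ can be computed, and hence so can the piece containing a given vertex and the pieces meeting a given fiber. By Kierstead's theorem $\iota$ may be chosen computable. We can decide whether $g\in q(V)$ by testing the pieces that meet the fiber over $g$. Taking each $y_g$ to be the first available vertex makes $T'$ decidable, and Lemma~\ref{lem:closure} applies again.
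\end{proof}

A recursively bounded system need not be computable, and the finite approximations to it that a search produces need not agree with one another. They can nevertheless be superimposed, at the cost of doubling the constant.

\begin{proposition}\label{prop:splice}
If $G$ has solvable word problem and $\ga$ has a recursively bounded lasso system, then $\ga$ has a computable lasso system.
\end{proposition}

\begin{proof}
Let $k$ be the constant of the given system. Choose an increasing recursive function $f$ such that every member with site in $B(n)$ lies entirely in $B(f(n))$. Let $\Pi_n=\pi_1(B(f(n)))$; a finite generating set for this group can be computed from $n$. Put $B(-1)=\emptyset$, $\Pi_{-1}=1$, $n_0=-1$ and $n_1=0$.

Given $n_{j-1}<n_j$, search for a finite family $\cF_j$ of lassos, with heads of length at most $k$, at most $k$ members at each site, and all sites outside $B(n_{j-1})$, such that
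\[
\Pi_{n_j}\le\gen{\Pi_{n_{j-1}},\cF_j}.
\]
Such a family exists: finitely many members of the given system generate a subgroup containing $\Pi_{n_j}$, and those with site in $B(n_{j-1})$ lie in $\Pi_{n_{j-1}}$ and can be omitted. The displayed inclusion is certified by finitely many equalities in a free group, so the search halts. Choose $n_{j+1}>n_j$ such that $B(n_{j+1})$ contains the sites of $\cF_j$.

By induction $\cF_1\cup\dots\cup\cF_j$ generates a subgroup containing $\Pi_{n_j}$, so the union of all the $\cF_j$ generates $\pi_1(\ga)$. A vertex $g$ can be a site of $\cF_j$ only if $n_{j-1}<d(\ep,g)\le n_{j+1}$. This holds for at most two values of $j$, which can be computed. So the union is a computable lasso system with constant $2k$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be any finite symmetric generating set of $G$. Then $G$ is stackable if and only if $\ga(G,A)$ has a lasso system. Moreover, the following are equivalent:
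\begin{enumerate}
\item $G$ is algorithmically stackable.
\item $G$ has solvable word problem and is stackable with recursively bounded normal forms.
\item $G$ has solvable word problem and $\ga(G,A)$ has a recursively bounded lasso system.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:tolasso} and~\ref{lem:qi} and Proposition~\ref{prop:fold}. Under (1), normal forms are computed by iterating the flow function and freely reducing~\cite[Section~3]{BH}, which gives (2). Lemmas~\ref{lem:tolasso} and~\ref{lem:qi} show that (2) implies (3), and Propositions~\ref{prop:splice} and~\ref{prop:fold} show that (3) implies (1).
\end{proof}

\begin{corollary}\label{cor:qi}
Stackability and algorithmic stackability are quasi-isometry invariants of finitely generated groups.
\end{corollary}

\begin{proof}
Stackable groups are finitely presented~\cite[Proposition~3.1]{BH}. Being finitely presented with solvable word problem is a quasi-isometry invariant, since it amounts to having a finite presentation with recursively bounded Dehn function. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:qi}.
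\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection{Almost convex spaces}

A geodesic space $\Omega$ with basepoint $o$ is {\em almost convex} if for every $r$ there is a $k$ with the following property: for each integer $n\ge0$, any two points at distance at most $r$ in the closed ball of radius $n$ about $o$ are joined within that ball by a path of length at most $k$. For Cayley graphs this is Cannon's condition~\cite{cannon}. It holds in CAT(0) spaces, where balls are convex.

\begin{theorem}\label{thm:ac}
A finitely generated group that is quasi-isometric to an almost convex geodesic space is algorithmically stackable. In particular, so is every CAT(0) group.
\end{theorem}

\begin{proof}
We adapt the flow of \cite[Theorem~4.3]{BH}. Let $\phi:G\ra\Omega$ be a quasi-isometry with $\phi(\ep)=o$ and $\delta$-dense image, and put $\|g\|=d(o,\phi g)$. Let $A$ be the finite set of nontrivial elements $g^{-1}g'$ with $d(\phi g,\phi g')\le2\delta+2$.

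If $\|g\|\le\delta+2$, put $z_g=o$ and $g^-=\ep$. Otherwise let $z_g$ be the point at distance $\delta+2$ from $\phi g$ along a geodesic to $o$, and choose $g^-$ with $d(\phi g^-,z_g)\le\delta$; then $\|g^-\|\le\|g\|-2$. It follows that $A$ generates $G$, and that the edges from $g$ to $g^-$, for $g\ne\ep$, form a maximal tree $T$ whose normal forms have linearly bounded length.

Consider an edge $e\notin T$ from $g$ to $g'$, and put $\rho(e)=\max(\|g\|,\|g'\|)$. If $\rho(e)\le\delta+2$, let $\Phi(e)$ be the path $g,\ep,g'$ in $T$. Otherwise $z_g$ and $z_{g'}$ lie at bounded distance in the ball of radius $\lceil\rho(e)-\delta-2\rceil$, so they are joined there by a path of bounded length. Subdivide this path into steps of length at most $1$, and approximate the division points to within $\delta$ by points of $\phi(G)$. This gives an edge path of bounded length from $g^-$ to $(g')^-$ on which $\|\cdot\|<\rho(e)-1$. Extend it by edges of $T$ to a path $\Phi(e)$ from $g$ to $g'$.

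The function $\rho$ drops by at least $1$ from $e$ to each edge of $\Phi(e)$ outside $T$. So $\Phi$ is a bounded flow function, and it carries any loop of length $n$ at $\ep$ into $T$ in $O(n)$ iterations. Thus the Dehn function is at most exponential and the word problem is solvable. Although $T$ and $\Phi$ need not be computable, Theorem~\ref{thm:main} now applies.
\end{proof}

\subsection{Amalgams and products}

The next two lemmas are needed for Theorem~\ref{thm:notalg}. The first is the analogue for amalgams of the closure theorem for HNN extensions in~\cite{HMP}.

\begin{lemma}\label{lem:amalgam}
If $G_1$ and $G_2$ are stackable and $F$ is a finitely generated common subgroup, then $G_1*_FG_2$ is stackable.
\end{lemma}

\begin{proof}
Choose generating sets $A_i$ of $G_i$ such that $A_1\cap F=A_2\cap F$ generates $F$. The Cayley graph over $A_1\cup A_2$ is a union of copies of the graphs $\ga(G_i,A_i)$, indexed by the vertices of the Bass--Serre tree. Adjacent copies meet in a connected subgraph, and other pairs are disjoint. By van Kampen's theorem the fundamental group is generated by those of the copies, each joined to $\ep$ by one suitable path. Each copy has a lasso system by Theorem~\ref{thm:main}, and each vertex lies in two copies. Prefixing the joining paths to the tails gives a lasso system for the amalgam.
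\end{proof}

\begin{lemma}\label{lem:product}
If $H$ is finitely presented, then $H\times\Z^2$ is stackable.
\end{lemma}

\begin{proof}
Choose a generating set $A$ over which $H$ has defining relators of length at most $3$, and a maximal tree $T_H$ in $\ga(H,A)$. Let $\ga$ be the Cayley graph of $H\times\Z^2$ over the nontrivial elements of $(A\cup\{\ep\})\times\{-1,0,1\}^2$. Let $T$ consist of $T_H\times\{0\}$ together with the horizontal axis and all vertical lines in each fiber $\{g\}\times\Z^2$. Then $U=\cl_3(T)$ contains all edges within fibers. So if a subgraph containing $T$ contains one edge over an edge $e$ of $\ga(H,A)$, then its $3$-closure contains all edges over $e$. In particular $U$ contains all edges over $T_H$.

For each edge $e\notin T_H$, the simple loop in $T_H\cup e$ can be contracted across triangles. Allowing pauses, write the successive loops as the rows of a rectangle $R_e\subset\Z^2$. This gives a map $f_e:R_e\ra H$ that sends horizontal or vertical neighbors to equal or adjacent vertices, runs once around the loop on one side of $R_e$, and is constant on the other three sides. Translate the rectangles to be pairwise disjoint. The maps $z\mapsto(f_e(z),z)$ embed them as disjoint grids in $\ga$. The boundary of the grid for $e$ has one edge $\tilde e$ over $e$, and its other edges lie in $U$.

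Let $U'$ be the union of $U$ and all the $\tilde e$. Then $\pi_1(U')$ is generated by $\pi_1(U)$ and the boundaries of the grids, joined to the basepoint through $T$. Each boundary is a product of lassos, one for each unit square of its grid. Since $\cl_3(U')=\ga$, these lassos, together with those given by Lemma~\ref{lem:tolasso} for $T$ and for $U'$, form a lasso system.
\end{proof}

\subsection{Two Bestvina--Brady groups}\label{subsec:bb}

Let $D$ consist of two disjoint triangles $\sigma_a$ and $\sigma_b$, with distinguished vertices $a$ and $b$, and a path $I$ of length $4$ from $a$ to $b$. Consider the edge path
\[
w=I\cdot\partial\sigma_b\cdot I^{-1}\cdot\partial\sigma_a\cdot I
\]
from $a$ to $b$. It has length $18$ and does not backtrack. To {\em attach a strip} along a path $u_0,\dots,u_n$ without backtracking, cone off the edge $u_0u_1$ by a new vertex $z_1$, and then for $j=2,\dots,n$ cone off the path $z_{j-1},u_{j-1},u_j$ by a new vertex $z_j$.

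Attach a strip to $D$ along $w$. Attach a second strip, with new vertices $z'_j$, along $a,z_1,\dots,z_{18},b$. Then cone off the path $a,z'_1,\dots,z'_{19},b$ by a vertex $c$. Call the result $M$, and obtain $L$ from $M$ by adding the edge $ab$ and the triangle $abc$. (Up to the triangles $\sigma_a$ and $\sigma_b$, this is Zeeman's dunce hat~\cite{zeeman} with its vertex opened into an edge.)

The complex $M$ is built from a point by repeatedly coning off a full subcomplex that is a path with at most $20$ edges, possibly a single vertex. So $M$ is a contractible flag 2-complex. The $z_j$ adjacent to $a$ have $j\in\{1,11,12,14,15\}$, and those adjacent to $b$ have $j\in\{4,5,7,8,18\}$. Inspecting the remaining neighbors, we find:
\begin{equation}\label{eq:far}
\text{In $M\setminus c$, no neighbor of $a$ is equal or adjacent to a neighbor of $b$.}
\end{equation}
Here $K\setminus s$ denotes the full subcomplex of $K$ on the vertices other than $s$. In particular $L$ is also a contractible flag 2-complex.

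For the rest of this subsection let $K$ be $M$ or $L$. Topologically, $K$ consists of $D$, a {\em free arc} from $a$ to $b$ (namely $acb$ in $M$ and $ab$ in $L$), and one 2-cell $E$ attached along $w$ and the free arc. Let $N=\St(a)\cup\St(b)$ be the union of the closed stars. Let $K^\circ$ and $N^\circ$ be obtained from $K$ and $N$ by deleting the interiors of $\sigma_a$ and $\sigma_b$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item For every vertex $s$, the inclusion $\lk(s)\ra K\setminus s$ is a homotopy equivalence.
\item The group $\pi_1(K^\circ,a)$ is free on $x=\partial\sigma_a$ and $y=I\,\partial\sigma_b\,I^{-1}$. Fix a transposition $t\in S_3$. The three homomorphisms to $S_3$ that send $x$ to $t$ and $y$ to a transposition agree on the image of $\pi_1(N^\circ,a)$. In particular this image is a proper subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be a small open cone neighborhood of $s$. It suffices to show that $\partial U\ra K-U$ is a homotopy equivalence. If $s$ is interior to $E$, then $K-U$ deformation retracts to the union of $D$ and the free arc. This is a homotopy circle, around which $\partial E$ runs once. If $K=M$ and $s=c$, then both spaces are contractible. Otherwise $s\in D$. Then $E-U$ is the image of a disk, which collapses through the free arc into $(D-U)\cup\partial U$. Each component of $D-U$ is contractible and meets $\partial U$ in a point or an arc, so this space deformation retracts to $\partial U$.

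(2) The complex $K^\circ$ collapses to $\partial\sigma_a\cup I\cup\partial\sigma_b$, and the free arc is homotopic to $w\simeq yxI$. Removing the interior of $\sigma_a$ from $\St(a)$ leaves a cone with one extra edge, and similarly for $b$. The two stars meet in a simplex, namely $c$ or $abc$. So the image of $\pi_1(N^\circ,a)$ is generated by $x$ and $(yx)y(yx)^{-1}$. For every transposition $t'$ we have $t'tt'tt'=t$, so all three homomorphisms send both generators to $t$.
\end{proof}

Let $\cA_K$ be the right-angled Artin group generated by the vertices of $K$, with adjacent vertices commuting. Let $h:\cA_K\ra\Z$ send each vertex to $1$, and let $G_K=\ker h$. Let $X$ be the zero level of $h$ in the universal cover of the Salvetti complex. Since $K$ is contractible, $X$ is a contractible simplicial 2-complex on which $G_K$ acts freely and cocompactly~\cite{BB}. Its 1-skeleton is the Cayley graph of $G_K$ over the elements $st^{-1}$ with $s,t$ adjacent.

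Let $\cP$ be the poset, under inclusion, of the cosets $v\gen\sigma$ with $v\in\cA_K$ and $\sigma$ a nonempty simplex of $K$. Each $P\in\cP$ spans a flat, which meets $X$ in a subcomplex $X(P)$ that is a point, a line or a plane. Each edge or triangle of $X$ lies in $X(P)$ for a unique least $P$.

Fix a finite set $C$ of triangles of $X$, and let $X-C$ be obtained by deleting their interiors. Call $P$ {\em punctured} if $X(P)$ contains a member of $C$. We compute the homotopy type of $X-C$ by assembling it from copies of $K$. These copies are the shadows of~\cite{BB}, and we add them in order of word length, as one adds the chambers of a building~\cite{davis}.

For $\cQ\subseteq\cP$ with order complex $|\cQ|$, put
\[
Z(\cQ)=\bigcup_{P_0<\dots<P_n\text{ in }\cQ}(X(P_0)-C)\times[P_0,\dots,P_n]
\ \subseteq\ (X-C)\times|\cQ|.
\]
For a set $\cS$ of simplices of $K$, put $Z_v(\cS)=Z(\{v\gen\sigma\mid\sigma\in\cS\})$. For a subcomplex $K'$, let $(K')^+$ be the set of simplices of $K$ that meet $K'$. We record four properties.

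\smallskip
\noindent(Z1) {\em The projection $Z(\cP)\ra X-C$ is a homotopy equivalence.}
The preimage of an open cell $e$ is the product of $e$ with the order complex of $\{P\mid e\subseteq X(P)\}$. This poset has a least element or, when $e$ is a vertex, is the face poset of $K$. In both cases it is contractible, and the claim follows by induction over skeleta.

\smallskip
\noindent(Z2) {\em Let $\cQ^\circ$ consist of the unpunctured members of $\cQ$. Then $Z(\cQ^\circ)\ra|\cQ^\circ|$ is a homotopy equivalence, and $Z(\cQ)$ is obtained from $Z(\cQ^\circ)$ by attaching the mapping cylinder of $Z(\cQ_{<P})\ra X(P)-C$ for each punctured $P\in\cQ$.}
The first statement holds as in (Z1), since each $X(P)$ is contractible. The second holds because punctured cosets are maximal in $\cP$.

\smallskip
\noindent(Z3) {\em Let $K'$ be a full subcomplex containing every $\sigma$ for which $v\gen\sigma$ is punctured. If $\cS\subseteq(K')^+$ is closed under $\sigma\mapsto\sigma\cap K'$, then $Z_v(\cS\cap K')\ra Z_v(\cS)$ is a homotopy equivalence.}
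On the unpunctured simplices, $\sigma\mapsto\sigma\cap K'$ is a decreasing order-preserving retraction, and so a homotopy equivalence. The mapping cylinders in (Z2) are the same for both spaces.

\smallskip
For $h(v)>0$ and a triangle $\sigma=\{s,s',s''\}$, the {\em corner} of $(v,\sigma)$ at $s$ is the triangle of $X$ with vertices $g=vs^{-h(v)}$, $gs(s')^{-1}$ and $gs(s'')^{-1}$. It depends only on $\sigma$, $s$ and the coset $v\gen s$.

\smallskip
\noindent(Z4) {\em Suppose that $h(v)>0$, and that the members of $C$ lying in the planes $X(v\gen\sigma)$ are exactly the corner of $(v,\sigma_a)$ at $a$ and the corner of $(v,\sigma_b)$ at $b$. Then $(Z_v(K),Z_v(N))\simeq(K^\circ,N^\circ)$.}
For $\sigma=\sigma_a$ or $\sigma_b$, the three lines given by $v$ and the edges of $\sigma$ bound a triangle of side $h(v)$ that contains the corner. So $Z_v(\partial\sigma)\ra X(v\gen\sigma)-C$ is a homotopy equivalence, and (Z2) applies.

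\begin{lemma}\label{lem:chamber}
Let $\tau$ be a simplex with a vertex $s$ that lies in every $\sigma$ for which $v\gen\sigma$ is punctured. Then $Z_v(\tau^+)\ra Z_v(K)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $S=\St(s)$, which is a full subcomplex containing $\tau$ and all such $\sigma$. With or without the interiors of these triangles, $K$ is obtained from $S$ by attaching $K\setminus s$ along $\lk(s)$. So $Z_v(S)\ra Z_v(K)$ is a homotopy equivalence by Lemma~\ref{lem:K}(1) and (Z2). By (Z3), so is $Z_v(\tau^+\cap S)\ra Z_v(\tau^+)$.

It remains to show that $Z_v(S)$ and $Z_v(\tau^+\cap S)$ both deformation retract to $Z_v(s^+)$. On either poset, $\sigma\mapsto\sigma\cup\{s\}$ is an increasing order-preserving retraction to $s^+$. The associated deformation of the order complex moves a point of a chain with least element $P_0$ only through chains with least element at least $P_0$. It therefore lifts to $Z_v$, with the $X$-coordinate held fixed.
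\end{proof}

In $\cA_K$, any word can be made geodesic by cancellations and swaps of adjacent commuting letters, and two geodesic words for the same element differ by swaps (see~\cite{HM}). We use the following standard consequences. Fix $v_0\in\cA_K$. For $v\ne v_0$, the vertices $s$ such that a geodesic word for $v_0^{-1}v$ ends in $s^{\pm1}$ form a simplex $\tau(v)$. Every coset $v\gen\sigma$, where $\sigma$ may be empty, has a unique {\em gate}: an element lying on a geodesic from $v_0$ to each element of the coset. The gate is $v$ if and only if $\sigma\cap\tau(v)=\emptyset$.

Call a nonempty set $V\subseteq\cA_K$ {\em starlike} if it contains all geodesics from $v_0$ to its elements. Put $Z_V=\bigcup_{v\in V}Z_v(K)$; this is $Z(\cQ)$, where $\cQ$ is the set of cosets meeting $V$. If $V$ and $V\cup\{v\}$ are starlike and $v\notin V$, then $v\gen\sigma$ meets $V$ exactly when $v$ is not its gate. Hence
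\begin{equation}\label{eq:shell}
Z_V\cap Z_v(K)=Z_v(\tau(v)^+).
\end{equation}

\begin{proposition}\label{prop:model}
If $V$ is starlike and contains the gate of every nonempty intersection of one or more punctured cosets, then $Z_V\ra X-C$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Add the elements outside $V$ one at a time, in order of distance from $v_0$, so that every stage is starlike. Suppose that $v\notin V$ lies in a punctured coset, and let $\sigma_0$ be the intersection of all $\sigma$ for which $v\gen\sigma$ is punctured. These cosets intersect in $v\gen{\sigma_0}$, whose gate lies in $V$ and so is not $v$. Thus $\sigma_0$ meets $\tau(v)$, and Lemma~\ref{lem:chamber} applies to $\tau(v)$. It also applies when $v$ lies in no punctured coset. By \eqref{eq:shell}, each step is a homotopy equivalence, and hence so is $Z_V\ra Z(\cP)$. Now use (Z1).
\end{proof}

\subsection{A tame combable group that is not stackable}

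We use the following criterion of Mihalik and Tschantz~\cite{MT}. The fundamental group of a finite 2-complex with universal cover $X$ is tame combable if and only if, for every finite subcomplex $X_0\subseteq X$, each component of the complement of $X_0$ has finitely generated fundamental group.

\begin{theorem}\label{thm:tame}
There is a tame combable group, with solvable word problem and a finite 2-dimensional classifying space, that is not stackable.
\end{theorem}

\begin{proof}
Take $K=L$ and $v_0=\ep$. The group $G_L$ has classifying space $G_L\backslash X$, and it inherits a solution of the word problem from $\cA_L$.

\smallskip
\noindent{\em $G_L$ is tame combable.}
For any finite $C$, the set $V$ in Proposition~\ref{prop:model} can be taken finite. So $\pi_1(X-C)$ is finitely generated, by (Z2). Given $X_0$, let $C$ be the set of triangles meeting it, and let $X'$ be the largest subcomplex disjoint from it. Then $X-C$ is $X'$ with finitely many vertices and edges added. So $X'$ has finitely many components, and their fundamental groups are free factors of $\pi_1(X-C)$, hence finitely generated. Up to homotopy, the complement of $X_0$ is obtained from $X'$ by attaching finitely many cells. Thus the criterion holds.

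\smallskip
\noindent{\em $G_L$ is not stackable.}
Otherwise the 1-skeleton of $X$ has a lasso system, by Theorem~\ref{thm:main}. Each head is null-homotopic in $X$ within a uniformly bounded distance of its site. So $\pi_1(X-C)$ is generated by the lassos whose sites are within bounded distance of $C$. Hence there is a constant $\kappa$ with
\begin{equation}\label{eq:rank}
\operatorname{rank}\pi_1(X-C)\le\kappa|C|\qquad\text{for all finite }C.
\end{equation}

Let $C$ consist of the corners of $(b^j,\sigma_a)$ at $a$ and of $(a^i,\sigma_b)$ at $b$, for $1\le i,j\le n$. Since $a$ and $b$ commute, $b^j\gen{\sigma_a}\cap a^i\gen{\sigma_b}=\{a^ib^j\}$. All other pairs of punctured cosets are disjoint. So Proposition~\ref{prop:model} applies to $V=\{a^ib^j\mid0\le i,j\le n\}$.

Let $V_0\subset V$ consist of the elements with $ij=0$, and let $v\in V\setminus V_0$. If $\sigma$ contains $a$ or $b$, then $v\gen\sigma$ meets $V_0$; otherwise it meets $V$ only in $v$. Thus $Z_V$ is obtained from the connected space $Z_{V_0}$ by attaching $n^2$ otherwise disjoint spaces $Z_v(L)$, each along the connected subspace $Z_v((ab)^+)\subseteq Z_v(N)$. Property (Z4) applies to each of these $v$.

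Since $X$ is a contractible 2-complex, the indicator function of $C$ is a coboundary modulo $2$. This gives a homomorphism $\chi:\pi_1(X-C)\ra\gen t\le S_3$ that sends the boundary of each member of $C$ to $t$. On $\pi_1(Z_v(L))=\gen{x,y}$ it sends both $x$ and $y$ to $t$. By Lemma~\ref{lem:K}(2), there are three homomorphisms $\pi_1(Z_v(L))\ra S_3$ that agree with $\chi$ on the attaching subspace. By van Kampen's theorem these choices can be made independently, so $\pi_1(X-C)$ has at least $3^{n^2}$ homomorphisms to $S_3$. Its rank is therefore at least $n^2\log3/\log6>n^2/2$. As $|C|=2n$, this contradicts \eqref{eq:rank} for large $n$.
\end{proof}

\subsection{A stackable group that is not algorithmically stackable}

We begin with a highly distorted cyclic subgroup. Groups of this kind are well known (compare~\cite{mccool}), and we include a short construction.

\begin{lemma}\label{lem:distort}
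There is a finitely presented group $H_1$ with solvable word problem, containing an element $u$ of infinite order, such that no recursive function $f$ satisfies $n\le f(d(\ep,u^n))$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $\nu$ be a computable injection of the positive integers into themselves with nonrecursive image. Let $H_0$ be the abelian group with generators $u,s_1,s_2,\dots$ and relations $s_{\nu(j)}=u^{j!}$. A word $u^m\prod s_i^{m_i}$ of length $\ell$, with distinct indices and all $m_i\ne0$, is trivial exactly when each index has the form $i=\nu(j_i)$ and $m+\sum m_i\,j_i!=0$. In that case the largest $j_i$, say $J$, satisfies $J!\le\ell\,(J-1)!$, and so $J\le\ell$. Hence $H_0$ has solvable word problem.

List its generators as $g_1,g_2,\dots$ and put $g_0=\ep$. Following~\cite{HNN}, form the HNN extension of $H_0*F(p,q)$ that conjugates $q^{-i}pq^i$ to $g_ip^{-i}qp^i$ for all $i\ge0$. It is finitely generated, and each $g_i$ is a computable word in $p$, $q$ and the stable letter. Both associated subgroups project injectively to the free group $F(p,q)$, where membership in their images and expressions in the given bases can be computed. So Britton's lemma solves the word problem. By Clapham's theorem~\cite{clapham}, a finitely generated group with solvable word problem embeds in a finitely presented one with solvable word problem; call the resulting group $H_1$.

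If $f$ existed, then $i=\nu(j)$ would force $j\le f(d(\ep,s_i))$, and the image of $\nu$ would be recursive.
\end{proof}

\begin{theorem}\label{thm:notalg}
There is a stackable group with solvable word problem that is not algorithmically stackable.
\end{theorem}

\begin{proof}
Let $H=(H_1*H_1)\times\Z^2$, let $u_1,u_2$ be the two copies of $u$, and put $\alpha=(u_1,(1,0))$ and $\beta=(u_2,(1,0))$. These freely generate a subgroup $F$. Since $a$ and $b$ are not adjacent in $M$, the elements $ac^{-1}$ and $bc^{-1}$ freely generate a subgroup of $G_M$. Identify them with $\alpha$ and $\beta$, and let
\[
G=G_M*_FH.
\]
Define $\theta:\cA_M\ra\Z$ by sending $a$ and $b$ to $1$ and all other vertices to $0$. Define $\theta:H\ra\Z$ to be the first coordinate of $\Z^2$. These agree on $F$, and so give a homomorphism $\theta:G\ra\Z$.

\smallskip
\noindent{\em Step 1: $G$ is stackable.}
Suppose that $K''$ is obtained from a flag complex $K'$ by coning off a full subcomplex $J$ that is a path. Then $\cA_{K''}=\cA_{K'}*_{\cA_J}(\cA_J\times\Z)$. Since $h(\cA_J)=\Z$, passing to kernels gives $G_{K''}\cong G_{K'}*_{G_J}\cA_J$. Here $G_J$ is finitely generated because $J$ is connected~\cite{BB}, and the CAT(0) group $\cA_J$ is stackable. By Lemma~\ref{lem:amalgam} and induction, $G_M$ is stackable. By Lemmas~\ref{lem:product} and~\ref{lem:amalgam}, so is $G$.

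\smallskip
\noindent{\em Step 2: $G$ has solvable word problem.}
In $\cA_M$ we have $\gen{a,b,c}=F\times\gen c$. Put $H'=H\times\gen c$ and $G'=\cA_M*_{F\times\gen c}H'$. Both $G_M$ and $H$ meet the amalgamated subgroup in $F$, so $G$ embeds in $G'$.

For a vertex $s\notin\{a,b,c\}$, let $H_s\le H'$ be generated by those of $a,b,c$ that are adjacent to $s$. Then $G'$ is obtained from $H'$ by adjoining these vertices as generators, with the relations $[s,H_s]=1$, and $[s,s']=1$ for adjacent $s,s'$. Killing the new generators retracts $G'$ to $H'$. The kernel is the right-angled Artin group with one generator $gsg^{-1}$ for each $s$ and each coset $gH_s$ in $H'$. In its defining graph, $gsg^{-1}$ is joined to $g's'(g')^{-1}$ exactly when $s,s'$ are adjacent and $g^{-1}g'\in H_sH_{s'}$.

If $s,s'$ are equal or adjacent, then by \eqref{eq:far} the groups $H_s$ and $H_{s'}$ both lie in $\gen\alpha\times\gen c$ or both lie in $\gen\beta\times\gen c$. Membership and coordinates in these two copies of $\Z^2$ are computable, because $g\in H$ lies in $\gen\alpha$ if and only if $g=\alpha^{\theta(g)}$, and similarly for $\beta$. So equality and adjacency of generators of the kernel are decidable. Given a word in $G'$, rewrite it as a word in these generators followed by an element of $H'$. Test the second factor in $H'$, and the first in the right-angled Artin group on the finitely many generators that occur. This solves the word problem.

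\smallskip
In the remaining steps take $K=M$, fix $n\ge1$, and put $v_0=v=a^n$. Let $C$ consist of the corner of $(v,\sigma_a)$ at $a$ and the corner of $(v,\sigma_b)$ at $b$. These triangles have $\ep$ and $a^nb^{-n}$, respectively, as vertices. Proposition~\ref{prop:model} applies to $\{v\}$. So by (Z4) and Lemma~\ref{lem:K}(2), the image $\Sigma$ of $\pi_1(Z_v(N))$ in $\pi_1(X-C,\ep)$ is a proper subgroup. Here the basepoint of $Z_v(N)$ is $(\ep,v\gen a)$.

Let $V$ consist of $v$ and all $g\in\cA_M$ such that every geodesic word for $v^{-1}g$ begins with a letter $s^{\pm1}$, $s\in N$. This set is starlike and contains $\ep$.

\smallskip
\noindent{\em Step 3: An edge loop at $\ep$ in $X$ with all vertices in $V$ represents an element of $\Sigma$.}
Let $\cQ$ be the set of cosets in $\cP$ that meet $V\setminus\{v\}$. The coset $v\gen\sigma$ lies in $\cQ$ exactly when $\sigma\in N^+$. So $Z(\cQ)$ is obtained from $Z_v(N^+)$ by adding the spaces $Z_g(M)$, for $g\in V\setminus\{v\}$, in order of distance from $v$. A coset containing both $g$ and $v$ is present from the start. Hence, just as in \eqref{eq:shell}, $Z_g(M)$ is attached along $Z_g(\tau(g)^+)$. As in Proposition~\ref{prop:model}, each step is a homotopy equivalence.

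By \eqref{eq:far} the subcomplex $N$ is full, so (Z3) now shows that $Z_v(N)\ra Z(\cQ)$ is a homotopy equivalence. The given loop avoids $v$, since $h(v)\ne0$, and so its preimage in $Z(\cP)$ lies in $Z(\cQ)$. The fibers over vertices are connected, so after inserting pauses the loop lifts to a based loop in $Z(\cQ)$. This proves the claim.

\smallskip
Choose a generating set of $H$ that meets $F$ in $\{\alpha^{\pm1},\beta^{\pm1}\}$. Let $\ga$ be the Cayley graph of $G$ over the union of this set with the generators of $G_M$. Then $\ga$ is obtained from the 1-skeleton $X^1$ by attaching a branch along each coset $gF\subseteq G_M$. Each such coset spans a tree in $X^1$, with edges labeled by $\alpha$ and $\beta$. Retracting each branch into its tree gives a retraction $r:\ga\ra X^1$, independent of $n$, and a surjection $r_*:\pi_1(\ga)\ra\pi_1(X-C,\ep)$. On loops, $r_*$ replaces each excursion from $X^1$ by the path in the corresponding tree with the same endpoints. Let $\lambda$ be the largest value of $\theta$ on a generator of $G$.

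\smallskip
\noindent{\em Step 4: If a loop $\gamma$ at $\ep$ in $\ga$ has length less than $n/\lambda$, then $r_*[\gamma]\in\Sigma$.}
Every vertex of $\gamma$ has $\theta<n$. Replace the excursions of $\gamma$ by paths in trees, and spell each edge label of the resulting loop as two letters of $\cA_M$. By Step 3 it suffices to show that this path in the Cayley graph of $\cA_M$ stays in $V$.

Suppose that it steps from $g\in V$ to $g'\notin V$. Then some letter $s^{\pm1}$ with $s\notin N$ begins a geodesic word for $v^{-1}g'$, but none for $v^{-1}g$. By the description of geodesics in Section~\ref{subsec:bb}, the step is labeled $s^{\pm1}$, and $v^{-1}g$ is a word in the neighbors of $s$. These include neither $a$ nor $b$, so $\theta(g)=\theta(g')=\theta(v)=n$. On the other hand, the paths in trees involve only the letters $a,b,c$, which lie in $N$. So the step is half of an edge of $\gamma$ itself, and one of $g,g'$ is a vertex of $\gamma$. This is a contradiction.

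\smallskip
\noindent{\em Step 5: $G$ is not algorithmically stackable.}
Otherwise $\ga$ has a recursively bounded lasso system, by Theorem~\ref{thm:main}. Since $\Sigma$ is proper, some member $\ell$ has $r_*[\ell]\notin\Sigma$. A head that misses $X^1$ retracts into a tree. A head that meets $X^1$ becomes a loop of bounded length in $X$ through one of its own vertices, because excursions of bounded length represent only finitely many elements of $F$. Such a loop is null-homotopic in $X-C$ unless it lies within bounded distance of $C$. So the site of $\ell$ is within bounded distance, in $\ga$, of $\ep$ or of $a^nb^{-n}$. These bounds do not depend on $n$.

Now $a^nb^{-n}=\alpha^n\beta^{-n}=u_1^nu_2^{-n}$. Hence the distance from $\ep$ to the site of $\ell$ is at most a linear function of the length of $u^n$ in $H_1$, and the length of $\ell$ is at most a recursive function of that length. By Step 4, the length of $\ell$ is at least $n/\lambda$. As $n$ was arbitrary, this contradicts Lemma~\ref{lem:distort}.
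\end{proof}

\end{document}
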